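\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\mypar}[1]{\vspace{0.03in}\noindent{\bf #1.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\Eopt}{\mathcal E^\star}
\newcommand{\Ctot}{C_{\mathrm{tot}}}

\begin{document}
\title{Distributed Detection over Random Networks: The Optimal Error Exponent and a Scalar Algorithm That Attains It}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a random network, running consensus matches the error exponent of the centralized detector only if the links are reliable enough. We determine how much of this requirement is due to the network and how much to the algorithm. For Gaussian observations, the best exponent that any protocol can give a sensor is a minimum cut, which adds the Chernoff information of a set of sensors to the outage rate of its boundary. Our main result is that, for independent sensors and independently failing links, one linear recursion attains this limit at all sensors simultaneously, on every graph and at every level of connectivity. Each sensor broadcasts one number per step and forgets faster while its own links are silent. It needs no identifier and does not know the topology or the number $N$ of sensors. For non-Gaussian observations we also find the optimal exponent, and we give a two-scalar recursion that makes all sensors asymptotically optimal whenever any protocol can. On rings, tori and complete graphs, running consensus with any weights needs outage rates at least $N$ times larger.
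\end{abstract}

\textbf{Keywords:} Chernoff information, distributed detection, random network, running consensus, minimum cut, large deviations.

\section{Introduction}

Work on the error probability of detection without a fusion node falls into three groups. The first concerns static networks, where averaging log-likelihood ratios with suitable weights attains the centralized exponent \cite{lalitha,huang}. The second concerns running consensus \cite{braca} over random networks. Here Bajovi\'c, Jakoveti\'c, Xavier, Sinopoli and Moura \cite{source} found a phase change: the centralized exponent is attained when connectivity is high enough, and lost when it is low. The third group relays one bit from a source to a destination, using routes and codes designed for that pair \cite{ling}. These results leave open whether an algorithm as simple as running consensus can make the best possible use of a random network.

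In this paper we show that it can. For a set $S$ of sensors, let $C(S)$ be the Chernoff information of their observations. Let $e^{-\J(S)}$ be the probability that all links leaving $S$ are offline at a given step. Under the Gaussian model of \cite{source}, with arbitrary correlation among sensors and among links, the best exponent that any protocol can give sensor $i$ is
\begin{equation}\label{eq:cut}
\Eopt_i=\min_{S\ni i}\,\{C(S)+\J(S)\}
\end{equation}
(Theorem~\ref{th:limit}). It is not hard to reach this value by flooding every observation through the network. The difficulty is to reach it when a sensor merges everything it hears into one number, and can no longer tell whose data that number contains.

Our main result, Theorem~\ref{th:main}, does this for uncorrelated noise and independent link failures. Each sensor runs consensus with a small forgetting factor, increases the factor by the outage rate of each of its silent links, and decides from a weighted sum of its past states. The algorithm never computes a cut. Yet every sensor attains its own value \eqref{eq:cut}, on both sides of the phase change. For independent non-Gaussian sensors, Theorem~\ref{th:general} gives a necessary and sufficient condition for all sensors to be able to match the centralized detector, together with a two-scalar algorithm that does so under exactly that condition. Running consensus, with any weights, can fall short of these algorithms by a factor of order $\sqrt N$ in the exponent (Section~\ref{sec:example}).

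We now compare with the closest work. Reference \cite{source} solves a switching fusion example exactly. For generic networks it gives a sufficient condition and a different necessary condition; the latter corresponds to $S=\{i\}$ in \eqref{eq:cut}. Reference \cite{nongauss} extends the sufficient condition to non-Gaussian data. Reference \cite{rate} identifies the rate of consensus as a minimum cut of outage rates. Reference \cite{inacc} gives node-specific bounds, tight in special cases, by isolating the component of a node, and our converse uses events of the same kind. All of these papers keep the averaging algorithm fixed.

Reference \cite{limit} takes as a benchmark the optimal test on all data that can reach a sensor, and evaluates it on static graphs. We use the same benchmark on random graphs. Ling and Scarlett \cite{ling} prove a max-flow min-cut theorem for sending one bit over independent, pairwise reversible channels. For independent links and sensors, \eqref{eq:cut} is the analogue of their formula, with the hypothesis as the source. Their protocol decomposes a maximum flow to one destination into paths. What is new here is that one local scalar recursion attains all $N$ minimum cuts at once.

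Some ingredients are standard. A constant forgetting factor is used to track changing hypotheses in \cite{matta,asl}, averaging of iterates is used in stochastic approximation \cite{polyak}, and Lemma~\ref{lem:avg}(a) is a familiar estimate for averaging algorithms \cite{nedic}. To our knowledge, forgetting driven by link silence is new, as is the inequality that proves it optimal (Lemma~\ref{lem:key}).

\mypar{Paper organization} Section~II collects standard tools. Section~III gives the observation models, and Section~IV the network model and the algorithm. Section~V uses identical sensors to show why running consensus loses. Section~VI proves the main results. Section~VII evaluates them on examples, and Section~VIII concludes. Three lemmas are proved in the Appendix.

\mypar{Notation} We write $e_i$ for the $i$-th coordinate vector, $\mathbf 1$ for the all-ones vector, $a_+=\max\{a,0\}$, and $\mathcal Q$ for the standard normal tail. The norm $\|\cdot\|$ is Euclidean, and $\|u\|_\mu^2=\sum_j\mu_ju_j^2$. For numbers $a_n$ and an index set $B$, $a(B)=\sum_{n\in B}a_n$. The symbols $\mathbb P_h,\mathbb E_h$ refer to hypothesis $H_h$. In sums over links, $e=\{j,l\}$. Constants $K$ may change from line to line. They, and the constants in $O(\cdot)$, depend on the model and on the algorithm's parameters, but never on time or on the realization of the links.

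\section{Preliminaries}

\mypar{Chernoff lemma} Let $\nu_0,\nu_1$ be mutually absolutely continuous, with log-likelihood ratio (LLR) $\eta=\log(d\nu_1/d\nu_0)$. Their \emph{Chernoff function} $C(s)=-\log\mathbb E_0e^{s\eta}$ is concave and vanishes at $0$ and $1$. Prior probabilities are fixed and positive throughout.

\begin{lemma}[{\cite[Corollary 3.4.6]{dz}}]\label{lem:chernoff}
The least Bayes error probability $P^e(k)$ based on $k$ i.i.d.\ samples satisfies $\lim_k-\frac1k\log P^e(k)=\max_{s\in[0,1]}C(s)$.
\end{lemma}

\mypar{Chernoff bounds} Let $\eta_n$ be independent LLRs with Chernoff functions $C_n$. Let $X=\sum_nz_n\eta_n$ with deterministic $z_n$. For $s\in[0,1]$, Markov's inequality and the identity $\mathbb E_1e^{-\lambda\eta}=\mathbb E_0e^{(1-\lambda)\eta}$ give
\begin{equation}\label{eq:chb}
\mathbb P_0(X\ge0)\le e^{-\sum_nC_n(sz_n)},\qquad
\mathbb P_1(X\le0)\le e^{-\sum_nC_n(1-(1-s)z_n)}.
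\end{equation}

\mypar{Level sets} In a graph, let $\partial S$ be the set of links with exactly one end in $S$. For a vector $z\ge0$ put $S_\tau=\{j:z_j>\tau\}$. For any node weights $a_j$ and link weights $w_e$,
\begin{equation}\label{eq:level}
\sum_ja_jz_j=\int_0^\infty a(S_\tau)\,d\tau,\qquad
\sum_ew_e|z_j-z_l|=\int_0^\infty w(\partial S_\tau)\,d\tau .
\end{equation}

\section{Centralized detection}

\subsection{Sensor observations model}
At each step $t$, sensor $j\in\V=\{1,\dots,N\}$ observes $y_j(t)$. Under either hypothesis the vectors $y(t)$ are i.i.d. Let $\eta_j(t)$ be the LLR of $y_j(t)$, and $C_j(s)$ its Chernoff function. Let $C(S,s)$ be the Chernoff function of $y_S(t)=(y_j(t))_{j\in S}$. We use two models.

\mypar{Gaussian model} Under $H_h$, $y(t)\sim\mathcal N(m_h,\Sigma)$ with $\Sigma$ positive definite. Then
\[
C(S,s)=4s(1-s)C(S),\qquad C(S)=\tfrac18(m_1-m_0)_S^\top(\Sigma_{SS})^{-1}(m_1-m_0)_S .
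\]
We write $C_j=C(\{j\})$, which may be zero. If $\Sigma$ is diagonal, then $C(S)=\sum_{j\in S}C_j$.

\mypar{Generic independent model} The sensors are independent under either hypothesis. At each sensor the two distributions are distinct and mutually absolutely continuous. As in \cite{nongauss}, $C_j(s)$ is finite for all real $s$.

\subsection{Optimal centralized detection}
By Lemma~\ref{lem:chernoff}, a fusion node attains the exponent $\Ctot=\max_{s\in[0,1]}C(\V,s)$. In the Gaussian model $\Ctot=C(\V)$. In the generic independent model each $C_j(\cdot)$ is strictly concave, so the maximum is attained at a unique $s^\star\in(0,1)$. In that model we put $c_j=C_j(s^\star)>0$, so that $c(\V)=\Ctot$.

\section{Distributed detection}

\mypar{Network model} The sensors are the vertices of an undirected supergraph $(\V,E)$. The set of links online at step $t$ is $E(t)\subseteq E$.

\begin{assumption}\label{as:net}
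The sets $E(t)$ are i.i.d., and independent of the hypothesis and the observations.
\end{assumption}

The \emph{outage rate} of a set $S$ is
\[
\J(S)=-\log\mathbb P\big(E(t)\cap\partial S=\emptyset\big)\in[0,\infty].
\]
In the \emph{link failure model}, link $e$ is online with probability $q_e\in(0,1)$, independently of the other links. Then $\J(S)=\sum_{e\in\partial S}\J_e$, where $\J_e=-\log(1-q_e)$.

\begin{definition}
In a \emph{protocol}, at each step every sensor takes its observation, sends a message over each of its online links, receives its neighbors' messages, and decides. Messages and decisions are arbitrary measurable functions of what the sensor has observed and received so far. They may also depend on the whole link sequence and on independent shared randomness. Let $P^e_i(k)$ be the Bayes error probability of sensor $i$ at step $k$. The \emph{optimal exponent} $\Eopt_i$ is the supremum over protocols of $\limsup_k-\frac1k\log P^e_i(k)$. Sensor $i$ is \emph{asymptotically optimal} if $-\frac1k\log P^e_i(k)\to\Ctot$.
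\end{definition}

Our algorithms use very little of this freedom. They average with a symmetric stochastic matrix $W(t)$ that is a function of $E(t)$. Its diagonal is positive, and for $j\ne l$ we have $W_{jl}(t)>0$ exactly when $\{j,l\}\in E(t)$. Metropolis weights are one example.

\mypar{Silent links} Divide time into consecutive frames, where frame $m$ has $\lceil m^{1/3}\rceil$ steps. For $t$ in frame $m$, put $\epsilon_t=1/m$ and $\ell_t=\lceil m^{1/3}\rceil$. Thus $\epsilon_t$ is nonincreasing and of order $t^{-3/4}$, while $\ell_t$ is of order $t^{1/4}$.

A link is \emph{silent} at step $t$ if it has been offline at every step of the current frame, up to and including $t$. Each link has a weight $w_e\in[0,\infty)$, known to its two ends. Put
\[
\sigma_j(t)=\sum_{e\ni j,\ e\text{ silent at }t}w_e,\qquad
\bar\sigma(t)=\sum_{e\text{ silent at }t}w_e .
\]
Sensor $j$ can compute $\sigma_j(t)$ by keeping one flag per incident link. We call $w$ \emph{admissible} if
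\[
\mathbb P(E(t)\cap B=\emptyset)\le e^{-w(B)}\quad\text{for all }B\subseteq E .
\]
In the link failure model, any weights $w_e\le\J_e$ are admissible.

\mypar{Discounted running consensus} Consider the Gaussian model with diagonal $\Sigma$. Sensor $j$ keeps two numbers $v_j$ and $x_j$, both initially zero. Let $D(t)$ be the diagonal matrix with entries
\[
D_j(t)=\min\{C_j+\sigma_j(t),\,1/\epsilon_t\};
\]
the second term matters only during a bounded initial period. The algorithm is
\begin{equation}\label{eq:alg}
\begin{aligned}
v(t)&=W(t)\big[(I-\epsilon_tD(t))\,v(t-1)+\eta(t)\big],\\
x(t)&=x(t-1)+\epsilon_t\,v(t-1).
\end{aligned}
\end{equation}
Each sensor broadcasts only its own entry of the bracket. At step $k$, sensor $i$ decides $H_1$ if and only if $x_i(k)>0$.

\section{Asymptotic performance of distributed detection: Identical sensors}\label{sec:example}

Suppose that the sensors are Gaussian and uncorrelated, with $C_j=C>0$ for all $j$. Up to scaling and the order of its two operations, running consensus is the recursion $x(t)=W(t)[x(t-1)+\eta(t)]$, followed by a sign test. The switching fusion computation of \cite{source} gives the following upper bound on any network.

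\begin{lemma}\label{lem:rc}
Let $\J(\{i\})<\infty$. For any stochastic weight matrices that respect the links and do not depend on the observations, running consensus satisfies
\begin{equation}\label{eq:rc}
\limsup_{k\to\infty}-\frac1k\log P^e_i(k)\le\min_{\theta\in[0,1]}\Big\{\theta\J(\{i\})+\frac{NC}{1+(N-1)\theta}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $x_i(k)=\sum_{t\le k}\pi(t)^\top\eta(t)$ with probability vectors $\pi(t)$, and $\eta_j(t)\sim\mathcal N(\pm4C,8C)$. Given the weights, the error probability is therefore $\mathcal Q\big(k\sqrt{2C/\sum_t\|\pi(t)\|^2}\big)$. Sensor $i$ is isolated during the last $\lceil\theta k\rceil$ steps with probability $e^{-\lceil\theta k\rceil\J(\{i\})}$. On that event $\pi(t)=e_i$ at those steps, and $\|\pi(t)\|^2\ge1/N$ at the others. The claim follows because $\log\mathcal Q(u)\sim-u^2/2$ as $u\to\infty$.
\end{proof}

Now take the link failure model with equal link probabilities, on a regular graph whose edge connectivity equals its degree. Rings, tori and complete graphs are examples. Differentiating \eqref{eq:rc} at $\theta=0$ shows that running consensus can be asymptotically optimal only if
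\begin{equation}\label{eq:old}
\J(\{i\})\ge N(N-1)C .
\end{equation}
Every nonempty $S\ne\V$ has $\J(S)\ge\J(\{i\})$. Hence the value \eqref{eq:cut} equals $NC$ if and only if
\begin{equation}\label{eq:new}
\J(\{i\})\ge(N-1)C .
\end{equation}
When \eqref{eq:new} holds with equality, the right side of \eqref{eq:rc} is only $(2\sqrt N-1)C$.

The cause of the loss motivates \eqref{eq:alg}; this paragraph is informal and is not used in the proofs. When a set $S$ is cut off, running consensus raises the weight of each new observation in $S$ from $1/N$ to $1/|S|$. A short outage can then overturn a long record of good data. Under \eqref{eq:alg}, the weight instead settles at $1/(C(S)+w(\partial S))$. Take $w_e=\J_e$. If $S$ is a critical cut, meaning that $C(S)+\J(S)=\Ctot$, this is the same weight as in the connected network. For less likely cuts it is smaller. A proof must also cover partial outages, overlapping cuts and switching at any time scale. The next section does so with a bound that holds for every link sequence.

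\section{Asymptotic performance of distributed detection: General case}

\subsection{Optimality of discounted running consensus}

\begin{theorem}\label{th:main}
Consider the Gaussian model with diagonal $\Sigma$. Let Assumption~\ref{as:net} hold and let $w$ be admissible. Then, at every sensor $i$, algorithm \eqref{eq:alg} satisfies
\begin{equation}\label{eq:main}
P^e_i(k)\le\exp\big(-kF_i+O(k^{3/4}\log k)\big),\qquad F_i=\min_{S\ni i}\{C(S)+w(\partial S)\}.
\end{equation}
In the link failure model with $w_e=\J_e$, the algorithm is optimal among all protocols at all sensors simultaneously:
\begin{equation}\label{eq:opt}
\lim_{k\to\infty}-\frac1k\log P^e_i(k)=\min_{S\ni i}\Big\{\sum_{j\in S}C_j+\sum_{e\in\partial S}\J_e\Big\}=\Eopt_i\qquad\text{for all }i .
\end{equation}
\end{theorem}

We first state three lemmas. Lemmas~\ref{lem:silence} and~\ref{lem:avg} are proved in the Appendix. The first one says that a loss of $\bar\sigma(t)$ in the exponent at step $t$ is paid for by the improbability of the silence.

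\begin{lemma}\label{lem:silence}
If $w$ is admissible, then $\mathbb E\exp\big(\sum_{t\le k}\bar\sigma(t)\big)\le\exp\big(O(k^{3/4}\log k)\big)$.
\end{lemma}

The second one controls the disagreement across the other links,
\[
\Xi_t(u)=\sum_{e\text{ not silent at }t}w_e|u_j-u_l| .
\]
We state it for weighted averages, which are needed in Section~\ref{sec:ng}. Fix a positive vector $\mu$. Let $W^\mu(t)$ be the stochastic matrix with off-diagonal entries $W_{jl}(t)\min\{1,\mu_l/\mu_j\}$. Then $\mu_jW^\mu_{jl}=\mu_lW^\mu_{lj}$, and $W^{\mathbf 1}=W$. Put
\[
\Delta^\mu_t(u)=\tfrac12\big(\|u\|_\mu^2-\|W^\mu(t)u\|_\mu^2\big).
\]

\begin{lemma}\label{lem:avg}
(a) For every vector $u$, we have $\Delta^\mu_t(u)\ge0$ and
\[
\|W^\mu(t)u-u\|_\infty\le K\sqrt{\Delta^\mu_t(u)},\qquad |u_j-u_l|\le K\sqrt{\Delta^\mu_t(u)}\quad\text{for }\{j,l\}\in E(t).
\]
(b) Let $t_0$ be the first step of a frame, and let $u(t),u'(t)$ be sequences of vectors. Suppose that, for $t_0\le t\le k$, the number $d(t)$ bounds $\|u(t)-u(t-1)\|_\infty$, $\|u'(t)-u(t)\|_\infty$, and $|u_j(t)-u_l(t)|$ for all $\{j,l\}\in E(t)$. Then
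\[
\sum_{t=t_0}^k\Xi_t(u'(t))\le4w(E)\sum_{t=t_0}^k\ell_t\,d(t).
\]
\end{lemma}

The third one is the key step. It ties the local forgetting rule to the global minimum cut. Define
\[
\Gamma(z)=\sum_jC_j(2z_j-z_j^2).
\]

\begin{lemma}\label{lem:key}
For every $z\ge0$ and every $t$,
\[
F_iz_i+\sum_j\big(C_j+\sigma_j(t)\big)z_j(1-z_j)\le\Gamma(z)+\bar\sigma(t)+\Xi_t(z).
\]
\end{lemma}

\begin{proof}
For $\tau<z_i$ the level set $S_\tau$ contains $i$. So \eqref{eq:level} gives
\[
F_iz_i\le\sum_jC_jz_j+\sum_ew_e|z_j-z_l| .
\]
Insert this in the left side. The terms containing $C_j$ add up to $\Gamma(z)$. The links that are not silent contribute $\Xi_t(z)$. A silent link with $z_j\ge z_l$ contributes $w_e$ times
\[
(z_j-z_l)+z_j(1-z_j)+z_l(1-z_l)=1-(1-z_j)^2-z_l^2\le1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $i$, $k$ and an arbitrary link sequence. Write $F=F_i$. We may assume $F>0$, since otherwise \eqref{eq:main} is trivial.

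\emph{Step 1: the weights of the observations.} Define, backward in time,
\begin{equation}\label{eq:back}
g(k)=0,\qquad z(t)=W(t)g(t),\qquad b(t)=Fe_i-D(t)z(t),\qquad g(t-1)=z(t)+\epsilon_tb(t).
\end{equation}
By \eqref{eq:alg} and the symmetry of $W(t)$,
\[
Fx_i(t)+g(t)^\top v(t)=Fx_i(t-1)+g(t-1)^\top v(t-1)+z(t)^\top\eta(t).
\]
Summing over $t$ gives $Fx_i(k)=\sum_{t\le k}z(t)^\top\eta(t)$. The vectors $z(t)$ depend only on the links. Hence \eqref{eq:chb} with $s=1/2$ yields
\begin{equation}\label{eq:cond}
\mathbb P(\text{sensor $i$ errs at step $k$}\mid\text{links})\le\exp\Big(-\sum_{t\le k}\Gamma(z(t))\Big).
\end{equation}
Since $0\le\epsilon_tD_j(t)\le1$, we have $g(t-1)\ge0$ and $\|g(t-1)\|_\infty\le\|g(t)\|_\infty+\epsilon_tF$ by backward induction. Thus $z(t)\ge0$, and $g(t)$, $z(t)$ and $b(t)$ are all $O(k^{1/4})$.

\emph{Step 2: a Lyapunov function.} Put $U(t)=\frac12\|g(t)-\mathbf 1\|^2$ and $\Delta(t)=\Delta^{\mathbf 1}_t(g(t))$. Averaging preserves the sum of the entries, so $\frac12\|z(t)-\mathbf 1\|^2=U(t)-\Delta(t)$. Therefore
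\[
U(t-1)=U(t)-\Delta(t)+\epsilon_t\,(z(t)-\mathbf 1)^\top b(t)+\tfrac12\epsilon_t^2\|b(t)\|^2 .
\]
Let $t_0$ be the first step of the first frame in which $\epsilon_t(C_j+w(E))\le1$ for all $j$. For $t\ge t_0$ we have $D_j(t)=C_j+\sigma_j(t)$. Then $F+(z(t)-\mathbf 1)^\top b(t)$ is exactly the left side of Lemma~\ref{lem:key} at $z=z(t)$. Hence
\begin{equation}\label{eq:step}
\Gamma(z(t))+\bar\sigma(t)\ge F+\frac{U(t-1)-U(t)}{\epsilon_t}-\frac{\epsilon_t}2\|b(t)\|^2+\Big[\frac{\Delta(t)}{\epsilon_t}-\Xi_t(z(t))\Big].
\end{equation}

\emph{Step 3: summation.} We sum \eqref{eq:step} over $t_0\le t\le k$ and bound its last three terms. Because $U\ge0$ and $1/\epsilon_t$ is nondecreasing, summation by parts gives
\[
\sum_t\frac{U(t-1)-U(t)}{\epsilon_t}\ge-\frac{U(k)}{\epsilon_k}=-\frac N{2\epsilon_k}=-O(k^{3/4}).
\]
Next, $\sum_t\epsilon_t\|b(t)\|^2=O(k^{1/4}\cdot k^{1/2})=O(k^{3/4})$.

For the bracket, apply Lemma~\ref{lem:avg}(b) with $u=g$ and $u'=z$. By \eqref{eq:back} and Lemma~\ref{lem:avg}(a), we may take $d(t)=K\sqrt{\Delta(t)}+\epsilon_t\|b(t)\|_\infty$. Using $K\ell_t\sqrt{\Delta(t)}\le\Delta(t)/\epsilon_t+K^2\ell_t^2\epsilon_t/4$, we get
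\[
\sum_t\Xi_t(z(t))\le\sum_t\frac{\Delta(t)}{\epsilon_t}+K\sum_t\big(\ell_t^2\epsilon_t+\ell_t\epsilon_tk^{1/4}\big)=\sum_t\frac{\Delta(t)}{\epsilon_t}+O(k^{3/4}).
\]
There are boundedly many steps $t<t_0$, and each has $|\Gamma(z(t))|=O(k^{1/2})$. We conclude that, for every link sequence,
\begin{equation}\label{eq:path}
\sum_{t\le k}\Gamma(z(t))\ge kF-\sum_{t\le k}\bar\sigma(t)-O(k^{3/4}).
\end{equation}

\emph{Step 4: averaging over the links.} Insert \eqref{eq:path} in \eqref{eq:cond}, take expectations and apply Lemma~\ref{lem:silence}. This proves \eqref{eq:main}. In the link failure model with $w_e=\J_e$, we have $w(\partial S)=\J(S)$. Theorem~\ref{th:limit} below then gives $F_i=\Eopt_i$, which proves \eqref{eq:opt}.
\end{proof}

\subsection{The limit for all protocols}

\begin{theorem}\label{th:limit}
Let Assumption~\ref{as:net} hold. Then
\begin{equation}\label{eq:limit}
\Eopt_i=\max_{s\in[0,1]}\ \min_{S\ni i}\ \{C(S,s)+\J(S)\}
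\end{equation}
in each of the following cases:

(a) the Gaussian model, with any $\Sigma$ and any distribution of $E(t)$, where \eqref{eq:limit} reduces to \eqref{eq:cut};

(b) the generic independent model together with the link failure model.
\end{theorem}

\begin{proof}
\emph{Achievability.} Let every sensor forward all samples it holds, labeled by origin and time, and apply the LLR test to them. Put $R_{k+1}=\{i\}$. Let $R_t$ consist of $R_{t+1}$ and its neighbors in $E(t)$. At step $k$, sensor $i$ holds exactly the samples $y_{R_t}(t)$, $t\le k$. Fix $s\in[0,1]$. By \eqref{eq:chb}, the error probability given the links is at most $\exp(-\sum_tC(R_t,s))$.

The sequence $(R_t)$ is nested, so it has at most $(k+1)^N$ possible values $(S_t)$. Each of them has $S_t=S_{t+1}$ at all but at most $N-1$ steps. The event $(R_t)=(S_t)$ forces $E(t)\cap\partial S_t=\emptyset$ at those steps. By independence over time,
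\[
P^e_i(k)\le(k+1)^N\exp\Big(-(k-N+1)\min_{S\ni i}\{C(S,s)+\J(S)\}\Big).
\]

\emph{Converse in case (a).} Fix $S\ni i$ with $\J(S)<\infty$. With probability $e^{-k\J(S)}$, no link of $\partial S$ is online up to step $k$. On this event the decision of sensor $i$ is a function of $y_S(1),\dots,y_S(k)$, the links and the shared randomness. The last two are independent of the hypothesis and the data. Lemma~\ref{lem:chernoff} therefore gives $\Eopt_i\le C(S)+\J(S)$. This matches the achievable value at $s=1/2$.

\emph{Converse in case (b).} Take a rational vector $z\in[0,1]^N$ with $z_i=1$, and put $k_j=\lfloor z_jk\rfloor$. Consider the event that every link $\{j,l\}$ with $k_l<k_j$ is offline at all steps in $(k_l,k_j]$. Its probability is $\exp(-\sum_e\J_e|k_j-k_l|)$.

On this event, at a step $t\le k_j$, sensor $j$ hears only from sensors $l$ with $t\le k_l$. By induction on $t$, what sensor $j$ knows at a step $t\le k_j$ depends on the data only through $Y=(y_l(\tau):l\in\V,\ \tau\le k_l)$. In particular, this holds for the decision of sensor $i$ at step $k$.

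Let $n$ be a common denominator of the $z_j$. Then $Y$ is contained in $\lceil k/n\rceil$ i.i.d.\ blocks, each holding $nz_j$ samples of sensor $j$ for every $j$. Lemma~\ref{lem:chernoff}, applied to the blocks, gives
\[
\Eopt_i\le\max_{s\in[0,1]}f(s,z),\qquad f(s,z)=\sum_jz_jC_j(s)+\sum_e\J_e|z_j-z_l| .
\]
By continuity, this holds for all $z\in[0,1]^N$ with $z_i=1$. The function $f$ is continuous, concave in $s$ and convex in $z$, and both variables range over compact convex sets. The minimax theorem \cite{sion} thus gives $\Eopt_i\le\max_s\min_zf(s,z)$. Restricting $z$ to indicator vectors of sets $S\ni i$ completes the proof.
\end{proof}

In particular, in the full model of \cite{source}, some protocol makes sensor $i$ asymptotically optimal if and only if $\J(S)\ge\Ctot-C(S)$ for every $S\ni i$.

\subsection{Non-Gaussian observations}\label{sec:ng}

Lemma~\ref{lem:key} relies on the quadratic form of the Gaussian Chernoff function. For generic observations we let silence reduce the gain on new data instead. Put
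\[
\psi(r)=\max\Big\{1-\frac r2,\ \frac1{1+r}\Big\},\qquad r\ge0 .
\]
This function is decreasing and $\frac12$-Lipschitz, with $\psi(0)=1$. It equals $1/(1+r)$ for $r\ge1$.

\mypar{Gain-controlled running consensus} Let $A(t)=W^c(t)$ and $w_e=\J_e$. Starting from $x(0)=r(0)=0$, sensor $j$ computes
\begin{equation}\label{eq:algB}
\begin{aligned}
x_j(t)&=\sum_lA_{jl}(t)\Big[x_l(t-1)+\psi(r_l(t-1))\,\frac{\eta_l(t)}{c_l}\Big],\\
r_j(t)&=\sum_lA_{jl}(t)\Big[(1-\epsilon_t)\,r_l(t-1)+\epsilon_t\,\frac{\sigma_l(t)}{c_l}\Big].
\end{aligned}
\end{equation}
It decides $H_1$ at step $k$ if and only if $x_j(k)>0$. Each sensor broadcasts two numbers per step. The only global quantity used is $s^\star$, which enters through $c$. For identical sensors it can be computed locally.

\begin{theorem}\label{th:general}
In the generic independent model with the link failure model, the following are equivalent:

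(i) some protocol makes every sensor asymptotically optimal;

(ii) $\J(S)\ge c(\V\setminus S)$ for every nonempty $S\subsetneq\V$;

(iii) algorithm \eqref{eq:algB} makes every sensor asymptotically optimal.
\end{theorem}

To set up the proof, write $\gamma_j(t)=\psi(r_j(t-1))\in(0,1]$. Choose $L\ge0$ so large that the function $\phi(z)=z-L(z-1)_+$ satisfies
\begin{equation}\label{eq:phi}
\min\{C_j(s^\star z),\,C_j(1-(1-s^\star)z)\}\ge c_j\phi(z)
\end{equation}
for all $j$ and all $0\le z\le\Ctot/\min_lc_l$. Such an $L$ exists. For $z\le1$, \eqref{eq:phi} follows from concavity and $C_j(0)=C_j(1)=0$. For $z\ge1$, both functions on the left equal $c_j$ at $z=1$ and are Lipschitz on bounded intervals.

The next lemma treats one set that is cut off from the rest. It is proved in the Appendix.

\begin{lemma}\label{lem:cutoff}
Assume (ii). Let $S\subseteq\V$ be nonempty, and let $\kappa_S=\Ctot/c(S)$. Let $\mathcal T\subseteq\{1,\dots,k\}$ be an interval during which no link of $\partial S$ is online. Then
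\[
\sum_{t\in\mathcal T}\Big[\sum_{j\in S}c_j\,\phi(\kappa_S\gamma_j(t))+\bar\sigma(t)\Big]\ge|\mathcal T|\,\Ctot-O(k^{15/16}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Clearly (iii) implies (i). Suppose that (i) holds. The term $S=\V$ in \eqref{eq:limit} is less than $\Ctot$ unless $s=s^\star$. So $\Eopt_i=\Ctot$ forces $c(S)+\J(S)\ge\Ctot$ for all $S\ni i$. Since $i$ is arbitrary, (ii) follows.

Now assume (ii), and fix $i$, $k$ and a link sequence. Put $\rho(k)=(\Ctot/c_i)e_i$ and $\rho(t-1)=A(t)\rho(t)$. Then $0\le\rho_j(t)\le\Ctot/c_i$ and $\sum_jc_j\rho_j(t)=\Ctot$. Since $c_jA_{jl}=c_lA_{lj}$,
\[
\Ctot\,x_i(k)=\sum_{t\le k}\sum_jz_j(t)\eta_j(t),\qquad z_j(t)=\rho_j(t-1)\gamma_j(t).
\]
The $z_j(t)$ depend only on the links. By \eqref{eq:chb} and \eqref{eq:phi}, the error probability given the links is at most $\exp(-\sum_{t,j}c_j\phi(z_j(t)))$. No sensor can exceed the exponent $\Ctot$. In view of Lemma~\ref{lem:silence}, it therefore suffices to prove that
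\begin{equation}\label{eq:goal}
\sum_{t\le k}\Big[\sum_jc_j\phi(z_j(t))+\bar\sigma(t)\Big]\ge k\Ctot-O(k^{47/48}).
\end{equation}

Fix $\delta\in(0,1]$. We split time into intervals, working backward from $k$. Sort the entries of $\rho(k)$ and break the list at every gap larger than $\delta$. This partitions $\V$ into classes, and the entries in each class span at most $N\delta$. Move backward for as long as no online link joins two classes. During these steps the entries of each class stay in their initial range, and their $c$-weighted mean is unchanged.

Let $\tau$ be the first step reached at which an online link joins two classes. The entries of $\rho(\tau)$ at its two ends differ by more than $\delta$. By Lemma~\ref{lem:avg}(a), $\Delta^c_\tau(\rho(\tau))\ge\delta^2/K$. Discard step $\tau$, and start again from $\rho(\tau-1)$. Since $\sum_\tau\Delta^c_\tau(\rho(\tau))\le\frac12\|\rho(k)\|_c^2$, there are $O(\delta^{-2})$ intervals and discarded steps. Each discarded step contributes $O(1)$ to \eqref{eq:goal}.

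Consider one interval and its classes $S$. The numbers $\alpha_S=\sum_{j\in S}c_j\rho_j(t-1)/\Ctot$ are constant on the interval, nonnegative, and sum to one. For $j\in S$ we have $|\rho_j(t-1)-\alpha_S\kappa_S|\le N\delta$. The function $\phi$ is Lipschitz and concave with $\phi(0)=0$, so $\phi(\alpha_Sz)\ge\alpha_S\phi(z)$. Hence
\[
\sum_jc_j\phi(z_j(t))+\bar\sigma(t)\ge\sum_S\alpha_S\Big[\sum_{j\in S}c_j\phi(\kappa_S\gamma_j(t))+\bar\sigma(t)\Big]-K\delta .
\]
Apply Lemma~\ref{lem:cutoff} to every class of every interval. The left side of \eqref{eq:goal} is then at least $k\Ctot-K\delta k-K\delta^{-2}k^{15/16}$. Taking $\delta=k^{-1/48}$ proves \eqref{eq:goal}.
\end{proof}

\section{Examples}
The numbers in this section are evaluations of the formulas above.

\mypar{A torus with failing links} Place $N=100$ identical, uncorrelated Gaussian sensors on a $10\times10$ torus, with $\Ctot=0.1$. Let each link be online with probability $q$. By \eqref{eq:new} and Theorem~\ref{th:main}, algorithm \eqref{eq:alg} is asymptotically optimal for all $q\ge0.025$, and no protocol is asymptotically optimal for $q\le0.024$. By \eqref{eq:old}, running consensus needs $q>0.91$. At the true threshold, its exponent is at most $19\%$ of $\Ctot$.

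\mypar{Switching fusion} In this example from \cite{source}, the sensors are identical, and the network is complete with probability $p$ and empty otherwise. Theorem~\ref{th:limit} gives $\Eopt_i=\min\{NC,\ C+|\log(1-p)|\}$. For $N=20$ and $\Ctot=0.1$, the phase change forced by the network is at $p\approx0.091$. Condition \eqref{eq:old} for running consensus requires $p>0.85$.

\mypar{Gossip} Suppose that exactly one link is online at each step, and that it is link $e$ with probability $p_e$. The links are then dependent, but $w_e=p_e$ is admissible because $1-p(B)\le e^{-p(B)}$. We have $w(\partial S)=1-e^{-\J(S)}$, so $C(S)+w(\partial S)\ge1-e^{-C(S)-\J(S)}$. For uncorrelated Gaussian sensors, algorithm \eqref{eq:alg} therefore has exponent at least $1-e^{-\Eopt_i}$. This is at least $95\%$ of the optimum whenever $\Eopt_i\le0.1$.

\section{Conclusion}
The phase change found in \cite{source} occurs for every protocol, but its true location is set by the cuts of the network and can be $N$ times lower than for running consensus. With independent link failures and uncorrelated Gaussian noise, forgetting in proportion to link silence removes the entire gap, at every sensor, with one scalar message per step. For generic independent observations, two scalars reach the exact threshold.

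Three cases remain open for algorithms with a constant number of scalars: correlated noise, general dependent link failures, and non-Gaussian observations below the threshold. In the settings of Theorem~\ref{th:limit} the optimal exponent is known in these cases, but we attain it only by flooding.

\appendix

\subsection{Proof of Lemma~\ref{lem:silence}}
Consider a frame of length $\ell$. Let $n_e\in\{0,\dots,\ell\}$ be the number of its steps at which link $e$ is silent. The sum of $\bar\sigma(t)$ over the frame is $\sum_ew_en_e$. If $(n_e)$ takes a given value $(a_e)$, then all links with $a_e\ge\tau$ are offline at the $\tau$-th step of the frame, for every $\tau$. By admissibility and independence over time, this has probability at most
\[
\prod_{\tau=1}^{\ell}e^{-w(\{e:\,a_e\ge\tau\})}=e^{-\sum_ew_ea_e}.
\]
Hence $\mathbb E\exp(\sum_ew_en_e)\le(\ell+1)^{|E|}$. Frames are independent. Only $O(k^{3/4})$ of them meet $\{1,\dots,k\}$, and these have length $O(k^{1/4})$. Multiplying the bounds proves the lemma.

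\subsection{Proof of Lemma~\ref{lem:avg}}
(a) Write $P=W^\mu(t)$. Since $\mu^\top P=\mu^\top$,
\[
2\Delta^\mu_t(u)=\sum_n\mu_n\Big[\sum_jP_{nj}u_j^2-\Big(\sum_jP_{nj}u_j\Big)^2\Big]=\sum_n\mu_n\sum_{j<l}P_{nj}P_{nl}(u_j-u_l)^2 .
\]
For an online link $\{j,l\}$, keep only the term $\mu_jP_{jj}P_{jl}(u_j-u_l)^2$. Its coefficient is positive. It is bounded below because $P$ takes finitely many values. This gives the second inequality. The first follows from $(Pu-u)_j=\sum_lP_{jl}(u_l-u_j)$.

(b) A link that is not silent at step $t$ was online at some step $\tau\le t$ of the same frame. Hence
\[
|u'_j(t)-u'_l(t)|\le d(\tau)+2\sum_{\tau<t'\le t}d(t')+2d(t).
\]
The right side is at most four times the sum of $d(t')$ over the steps $t'\le k$ of that frame. Sum over the links, over the at most $\ell_t$ steps of the frame, and over the frames.

\subsection{Proof of Lemma~\ref{lem:cutoff}}
Write $\kappa=\kappa_S$. The summands are bounded, so we may delete from $\mathcal T$ the $O(k^{1/4})$ steps in the first frame that it meets. Every link of $\partial S$ is then silent throughout $\mathcal T$, and so $\bar\sigma(t)\ge\J(S)$. By the definition of $\phi$, it suffices to prove the two estimates
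\begin{align}
\sum_{t\in\mathcal T}\Big[\kappa\sum_{j\in S}c_j\gamma_j(t)+\bar\sigma(t)\Big]&\ge|\mathcal T|\,\Ctot-O(k^{3/4}),\label{eq:low}\\
\sum_{t\in\mathcal T}\sum_{j\in S}(\kappa\gamma_j(t)-1)_+&=O(k^{15/16}).\label{eq:high}
\end{align}

We use three facts. First, $r(t)$ is nonnegative and bounded, because \eqref{eq:algB} forms it by convex combinations. Second, for any bounded sequence $M(t)$, summation by parts gives
\begin{equation}\label{eq:parts}
\sum_{t\in\mathcal T}\frac{M(t-1)-M(t)}{\epsilon_t}=O(1/\epsilon_k)=O(k^{3/4}).
\end{equation}
Third, suppose that $S\ne\V$, and put $\theta=\max\{1,\kappa-1\}$. For a nonempty $S'\subseteq S$, apply (ii) to $S'$ and to its complement, which has the same boundary. This gives
\begin{equation}\label{eq:exp}
\J(S')\ge\max\{c(S'),\ \Ctot-c(S')\}\ge\theta\,c(S').
\end{equation}

\mypar{Proof of \eqref{eq:low}} Let $M(t)=\sum_{j\in S}c_jr_j(t)$. During $\mathcal T$, averaging preserves $c$-weighted sums over $S$. Thus
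\[
M(t)=(1-\epsilon_t)M(t-1)+\epsilon_t\sum_{j\in S}\sigma_j(t).
\]
The last sum counts each link of $\partial S$ once, and every other silent link at most twice. So it is at most $2\bar\sigma(t)-\J(S)$. By \eqref{eq:parts},
\begin{equation}\label{eq:mass}
\sum_{t\in\mathcal T}\big(M(t-1)-\J(S)\big)\le2\sum_{t\in\mathcal T}\big(\bar\sigma(t)-\J(S)\big)+O(k^{3/4}).
\end{equation}

If $S=\V$, then $\kappa=1$ and $\J(S)=0$. From $\psi(r)\ge1-r/2$ we get $\sum_jc_j\gamma_j(t)\ge\Ctot-M(t-1)/2$. Together with \eqref{eq:mass}, this gives \eqref{eq:low}.

If $S\ne\V$, put $\beta=\J(S)/c(S)$. By \eqref{eq:exp}, $1+\beta\ge\max\{2,\kappa\}$. The function $\psi$ lies above $1/(1+r)$, and hence above its tangent at $r=\beta$. Therefore
\[
\kappa\sum_{j\in S}c_j\gamma_j(t)\ge\frac{\Ctot}{1+\beta}-\frac{\kappa}{(1+\beta)^2}\big(M(t-1)-\J(S)\big).
\]
Now use \eqref{eq:mass}, $2\kappa\le(1+\beta)^2$ and $\bar\sigma(t)\ge\J(S)$. The left side of \eqref{eq:low} is at least
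\[
|\mathcal T|\Big(\frac{\Ctot}{1+\beta}+\J(S)\Big)-O(k^{3/4}).
\]
Since $\J(S)=\beta\Ctot/\kappa\ge\beta\Ctot/(1+\beta)$, this proves \eqref{eq:low}.

\mypar{Proof of \eqref{eq:high}} If $S=\V$, the sum is zero. Let $S\ne\V$. Put $h_j(t)=(\theta-r_j(t))_+$ for $j\in S$, and $h_j(t)=0$ otherwise. We have $\kappa\psi(\theta)=\kappa/(1+\theta)\le1$. As $\psi$ is decreasing and $\frac12$-Lipschitz,
\begin{equation}\label{eq:h}
(\kappa\gamma_j(t)-1)_+\le\tfrac\kappa2\,h_j(t-1),\qquad j\in S .
\end{equation}

Let $H(t)=\frac12\|h(t)\|_c^2$. The function $r\mapsto\frac12(\theta-r)_+^2$ is convex and has a $1$-Lipschitz derivative. By Jensen's inequality, averaging within $S$ does not increase its $c$-weighted sum over $S$. So for $t\in\mathcal T$, with $h=h(t-1)$ and $r=r(t-1)$,
\[
H(t)\le H(t-1)-\epsilon_t\sum_jh_j\big(\sigma_j(t)-c_jr_j\big)+K\epsilon_t^2 .
\]
A link that is not silent has both ends in $S$ or neither, so $\Xi_t(h)\le\Xi_t(r)$. The level sets of $h$ are subsets of $S$. Hence \eqref{eq:level} and \eqref{eq:exp} give
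\[
\sum_jh_j\sigma_j(t)=\sum_{e\text{ silent}}w_e(h_j+h_l)\ge\sum_ew_e|h_j-h_l|-\Xi_t(r)\ge\theta\sum_jc_jh_j-\Xi_t(r).
\]
Also $\sum_jc_jh_j(\theta-r_j)=2H(t-1)$. Dividing by $\epsilon_t$, summing, and using \eqref{eq:parts}, we obtain
\begin{equation}\label{eq:H}
2\sum_{t\in\mathcal T}H(t-1)\le O(k^{3/4})+\sum_{t\le k}\Xi_t(r(t-1)).
\end{equation}

It remains to bound the last sum. Let $\tilde r(t)$ be the vector of brackets in the second line of \eqref{eq:algB}. Then $r(t)=A(t)\tilde r(t)$ and $\|\tilde r(t)-r(t-1)\|_\infty\le K\epsilon_t$. With $\Delta(t)=\Delta^c_t(\tilde r(t))$, we have
\[
\tfrac12\|r(t)\|_c^2\le\tfrac12\|r(t-1)\|_c^2+K\epsilon_t-\Delta(t).
\]
Thus $\sum_{t\le k}\Delta(t)=O(k^{1/4})$. Apply Lemma~\ref{lem:avg}(b) with $t_0=1$, $u(t)=r(t)$ and $u'(t)=r(t-1)$. By part (a), we may take $d(t)=K(\sqrt{\Delta(t)}+\epsilon_t)$. The Cauchy--Schwarz inequality gives
\[
\sum_{t\le k}\Xi_t(r(t-1))\le Kk^{1/4}\big(\sqrt{k\cdot k^{1/4}}+k^{1/4}\big)=O(k^{7/8}).
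\]
By \eqref{eq:H} and Cauchy--Schwarz again, $\sum_{t\in\mathcal T}\sum_jh_j(t-1)=O(k^{15/16})$. With \eqref{eq:h}, this proves \eqref{eq:high}.

\end{document}
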